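# Bispectrality of the multivariate Meixner polynomials from one derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev proved that the multivariate Meixner polynomials satisfy $d$ difference equations in their variables and $d$ recurrence relations in their degrees. We obtain both families at once, for all admissible complex parameters, by computing one derivative of the generating function in two ways. The computation shows that two $(d+1)\times(d+1)$ matrices are conjugate, and the two families of equations are read off from their diagonals. The proof uses no hypergeometric formula, duality, orthogonality, interpolation or representation theory.

## 1. The theorem

Fix $d\ge1$ and $\beta\in\mathbb C\setminus\{0,-1,-2,\dots\}$. Let $U=(u_{kl})_{0\le k,l\le d}$ be a complex matrix whose row $0$ and column $0$ consist of ones. We use multi-index notation, with $|x|=x_1+\dots+x_d$, and we write $(\beta)_m=\beta(\beta+1)\cdots(\beta+m-1)$.

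For $x\in\mathbb C^d$ and $n\in\mathbb N_0^d$, the Meixner polynomials $P_n(x)$ are defined by the Taylor expansion at $z=0$

$$
(1-|z|)^{-\beta-|x|}\prod_{k=1}^d\Bigl(1-\sum_{j=1}^d u_{kj}z_j\Bigr)^{x_k}
=\sum_{n\in\mathbb N_0^d}\frac{(\beta)_{|n|}}{n!}\,P_n(x)\,z^n. \tag{1}
$$

All powers are principal values. Iliev [6] assumes that

$$
U^{\mathsf T}CU\tilde C=c_0I,\qquad c_0\neq0, \tag{2}
$$

where $C=\operatorname{diag}(1,-c_1,\dots,-c_d)$ and $\tilde C=\operatorname{diag}(1,-\tilde c_1,\dots,-\tilde c_d)$ are complex matrices.

Let $e_1,\dots,e_d$ be the standard basis of $\mathbb C^d$, and let $E_kf(x)=f(x+e_k)$. For $1\le i\le d$ put

$$
\begin{aligned}
\mathcal L^x_i=\frac{\tilde c_i}{c_0}\Bigl[\,&\sum_{1\le k\ne l\le d}c_ku_{ki}u_{li}\,x_l\,(E_kE_l^{-1}-1)\\
&-\sum_{l=1}^d u_{li}\,x_l\,(E_l^{-1}-1)
-\sum_{k=1}^d c_ku_{ki}\,(\beta+|x|)\,(E_k-1)\Bigr].
\end{aligned} \tag{3}
$$

The operator $\mathcal L_i^n$ acts on functions of $n\in\mathbb N_0^d$. It is obtained from (3) by writing $n$ for $x$, exchanging $c_k$ and $\tilde c_k$ for $1\le k\le d$, and transposing $U$. Any shift that leaves $\mathbb N_0^d$ carries a factor $n_l=0$, and such terms are always read as zero.

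**Theorem** (Iliev [6, Theorem 4.1]). *Assume (2). For all $x\in\mathbb C^d$, $n\in\mathbb N_0^d$ and $1\le i\le d$,*

$$
\mathcal L_i^xP_n(x)=n_iP_n(x),\qquad \mathcal L_i^nP_n(x)=x_iP_n(x).
$$

## 2. Earlier proofs and what is new

The polynomials are due to Griffiths [3]. The only earlier proof I know that covers the full parameter range is Iliev's [6]. It has four stages.

1. The operator $\mathcal L_i^x$ is split into pieces, and each piece is applied to (1) and simplified using (2). This gives the equations in $x$.
2. The function (1) is re-expanded, following Mizukawa and Tanaka [7], to write $P_n(x)$ as a $d^2$-fold hypergeometric sum.
3. The symmetry of that sum gives a duality between $x$ and $n$, and hence the equations in $n$ for $x\in\mathbb N_0^d$.
4. Polynomial interpolation extends these equations to complex $x$.

Two later proofs use unitary representations. Genest, Miki, Vinet and Zhedanov [2] use $SO(d,1)$ acting on oscillator states, with real parameters and positive integer $\beta$. Groenevelt and Vermeulen [4] use the holomorphic discrete series of $SU(1,d)$, with integer $\beta\ge d+1$ and a Hermitian version of (2). Both papers derive one family of equations and obtain the other by duality. Sasaki [8] treats the polynomials as eigenfunctions of a birth-and-death operator in $x$.

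For the finite analogue, the Krawtchouk polynomials, Iliev [5] proves bispectrality using two Cartan subalgebras of $\mathfrak{sl}_{d+1}$. Feinsilver [1] obtains recurrences from symmetric powers of a matrix, and a duality from powers of a bilinear form. The latter device could replace stage 2 above, but the other three stages would remain.

**What is new.** We replace the four stages by a direct proof of one identity, $XU=UY$, which contains both families of equations. Its only inputs are the product rule and the relation $(\beta)_{m+1}=(\beta+m)(\beta)_m$. It holds for complex $x$ and $\beta$ from the start.

The identity does not use (2), which serves only to write down $U^{-1}$. We therefore obtain bispectrality for every invertible $U$ bordered by ones. This family has $d^2$ parameters, compared with $d(d+1)/2$ under (2).

**What is borrowed.** Homogeneous coordinates, and differentiation of a product of powers of linear forms, are standard in the Krawtchouk case [1, 5]. For the real parameters covered by [4], the difference equations and the raising and lowering relations of [4, §4] amount to the entries of $X=UYU^{-1}$. Convention (4) below also appears there. The contribution here is the short proof and its generality. No result from the references is used in it.

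## 3. The proof

Put

$$
x_0=-\beta-|x|,\qquad n_0=-\beta-|n|,\qquad e_0=0. \tag{4}
$$

From now on $j,k,l$ range over $0,\dots,d$ unless stated otherwise. Replacing $x$ by $x+e_k-e_l$ adds $1$ to $x_k$ and subtracts $1$ from $x_l$, even when $k$ or $l$ is $0$.

Define two $(d+1)\times(d+1)$ matrices, depending on $x$ and $n$, by

$$
X_{kl}=x_l\,P_n(x+e_k-e_l),\qquad Y_{lj}=n_l\,P_{n+e_j-e_l}(x).
$$

Their diagonal entries are $X_{ii}=x_iP_n(x)$ and $Y_{ii}=n_iP_n(x)$.

**Lemma.** *Whether or not (2) holds, $XU=UY$.*

*Proof.* Let $t=(t_0,\dots,t_d)$ be near $(1,0,\dots,0)$. Write $\partial_j=\partial/\partial t_j$ and $y_k=\sum_l u_{kl}t_l$, so that each $y_k$ is near $1$. Substituting $z=-(t_1,\dots,t_d)/t_0$ in (1) and multiplying by $t_0^{-\beta}$ gives

$$
F_x:=y_0^{x_0}y_1^{x_1}\cdots y_d^{x_d}=\sum_nP_n(x)\,\varphi_n,
\qquad
\varphi_n:=(-1)^{|n|}\frac{(\beta)_{|n|}}{n!}\,t_0^{n_0}t_1^{n_1}\cdots t_d^{n_d}.
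$$

The series converges locally uniformly, so it may be differentiated termwise. We compute $y_k\partial_jF_x$ in two ways.

*From the product.* Since $\partial_jy_l=u_{lj}$, the product rule gives

$$
y_k\,\partial_jF_x=\sum_l x_l\,F_{x+e_k-e_l}\,u_{lj}=\sum_n(XU)_{kj}\,\varphi_n. \tag{5}
$$

*From the series.* For $r\in\mathbb N_0^d$, the derivative

$$
\partial_j\varphi_{r+e_j}=(-1)^{|r|+1}\frac{(\beta)_{|r|+1}}{r!}\,t_0^{-\beta-|r|-1}\,t_1^{r_1}\cdots t_d^{r_d}
$$

is the same for all $j=0,\dots,d$. Any $\varphi_n$ that is not of the form $\varphi_{r+e_j}$ is independent of $t_j$. Hence, for every $l$,

$$
\partial_jF_x=\sum_rP_{r+e_j}(x)\,\partial_j\varphi_{r+e_j}=\sum_rP_{r+e_j}(x)\,\partial_l\varphi_{r+e_l}.
$$

Multiply by $t_l$, put $n=r+e_l$, and use $t_l\partial_l\varphi_n=n_l\varphi_n$. The indices $n$ not of this form have $n_l=0$, so $t_l\partial_jF_x=\sum_nY_{lj}\varphi_n$. Therefore

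$$
y_k\,\partial_jF_x=\sum_lu_{kl}\,t_l\partial_jF_x=\sum_n(UY)_{kj}\,\varphi_n. \tag{6}
$$

At $t_0=1$ the $\varphi_n$ are nonzero multiples of distinct monomials, so the coefficients in (5) and (6) agree. ∎

**Proof of the Theorem.** By (2), $U$ has an inverse $V=(v_{kl})$. The Lemma gives $Y=VXU$ and $X=UYV$. The $(i,i)$ entries of these two equations are

$$
\begin{aligned}
n_iP_n(x)&=\sum_{k,l}v_{ik}u_{li}\,x_l\,P_n(x+e_k-e_l),\\
x_iP_n(x)&=\sum_{k,l}v_{ki}u_{il}\,n_l\,P_{n+e_k-e_l}(x).
\end{aligned} \tag{7}
$$

These are the required equations, and it remains to match the notation of (3). Let $i\ge1$. Since $U$ is bordered by ones,

$$
\sum_kv_{ik}=(VU)_{i0}=0,\qquad \sum_kv_{ki}=(UV)_{0i}=0.
$$

We may therefore subtract $P_n(x)$ from every value of $P$ on the right of (7). The terms with $k=l$ then vanish. By (2), $V=c_0^{-1}\tilde CU^{\mathsf T}C$, so for $k\ge1$

$$
v_{ik}=\frac{\tilde c_i}{c_0}c_ku_{ki},\qquad v_{i0}=-\frac{\tilde c_i}{c_0},\qquad
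v_{ki}=\frac{c_i}{c_0}\tilde c_ku_{ik},\qquad v_{0i}=-\frac{c_i}{c_0}.
$$

In the first line of (7), the terms with $k,l\ge1$, with $k=0$, and with $l=0$ are now the three sums in (3), in that order. In the second line they are the three sums of $\mathcal L_i^n$. ∎

## 4. Commutativity and duality

The proof of the Theorem is complete. The paper [6] also states that each family of operators commutes and that the polynomials satisfy a duality. We prove both statements here, assuming only that $U$ is invertible and bordered by ones.

For $1\le i\le d$ define

$$
L_i^Uf(x)=\sum_{k,l}v_{ik}u_{li}\,x_l\,f(x+e_k-e_l).
$$

The derivation of (7) used only the invertibility of $U$. Thus $P_n(x)$ is an eigenfunction of $L_i^U$ in $x$ with eigenvalue $n_i$, and of $L_i^{U^{\mathsf T}}$ in $n$ with eigenvalue $x_i$. Under (2), the matching above shows that these operators are $\mathcal L_i^x$ and $\mathcal L_i^n$. Iliev's bispectral involution corresponds to $U\mapsto U^{\mathsf T}$.

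**Proposition 1.** *The operators $L_1^U,\dots,L_d^U$ commute, both on functions on $\mathbb C^d$ and on functions on $\mathbb N_0^d$. The same holds for $U^{\mathsf T}$.*

*Proof.* We use the usual boson relations, as in [1, 2]. Treat $x_0,\dots,x_d$ as independent variables, let $S_k$ be the shift $x_k\mapsto x_k+1$, and put

$$
A_i=\sum_lu_{li}\,x_lS_l^{-1},\qquad B_i=\sum_kv_{ik}S_k.
$$

The $A_i$ commute with one another, and so do the $B_i$. From $[S_k,x_lS_l^{-1}]=\delta_{kl}$ we get $[B_i,A_j]=(VU)_{ij}=\delta_{ij}$. Hence the products $A_iB_i$ commute.

The shifts in $A_iB_i$ preserve the hyperplane $x_0+\dots+x_d=-\beta$, and on that hyperplane $A_iB_i=L_i^U$. This proves the claim on $\mathbb C^d$. It passes to $\mathbb N_0^d$ because shifts leaving that set have coefficient zero. Finally, $U^{\mathsf T}$ satisfies the same hypotheses as $U$. ∎

Duality, which is an input to the earlier proofs, now follows from bispectrality.

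**Proposition 2.** *For $x,n\in\mathbb N_0^d$ we have $P_n(x;U)=P_x(n;U^{\mathsf T})$.*

*Proof.* Fix $x$. By (7), applied to $U$ and to $U^{\mathsf T}$, both sides are solutions $f(n)$ of the system

$$
L_i^{U^{\mathsf T}}f=x_if\qquad(1\le i\le d).
$$

Both equal $1$ at $n=0$: set $z=0$ in (1) for the left side, and use the expansion $(1-|z|)^{-\beta}=\sum_r(\beta)_{|r|}z^r/r!$ for the right side.

In the $i$-th equation at $n$, the terms involving indices of total degree greater than $|n|$ are

$$
n_0\sum_{k=1}^dv_{ki}\,f(n+e_k).
$$

Here $n_0\ne0$, and Cramer's rule gives $\det(v_{ki})_{1\le k,i\le d}=u_{00}\det V\ne0$. The system therefore determines every $f(n+e_k)$ from the values of $f$ in total degree at most $|n|$. By induction the two solutions agree. ∎
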